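\documentclass[aps,pra,onecolumn,10pt,showkeys]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{physics}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\SoC}{\mathrm{SoC}}

\begin{document}

\title{Asymptotically noiseless communication through a quantum switch of coherent superpositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nested quantum switches and coherent superpositions of four depolarizing channels were recently found to do no better than a superposition of two paths. We determine what such combinations achieve when their size is unrestricted. For every primitive channel in every finite dimension, including the completely depolarizing channel, a switch of $N$ two-path superpositions with suitable vacuum amplitudes transmits quantum states with error $O(1/N)$. No postselection or intermediate gate is used, and the classical and quantum capacities tend to those of a noiseless channel. For prescribed vacuum amplitudes, the error vanishes if and only if every nontrivial symmetry of the noise has zero expectation in its fixed state. For almost every channel the switch alone is enough. For depolarizing qubit channels with real vacuum amplitudes, the rate $1/N$ is optimal among all combinations. For the completely depolarizing qubit channel, superposing only orders gives quantum capacity at most $1/4$, superposing only parallel paths gives at most $1/2$, and combining the two gives capacity approaching $1$.
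\end{abstract}

\keywords{Quantum Switch, Coherent Superposition, Vacuum Amplitude, Quantum Capacity}

\maketitle

\section{Introduction}

Noise limits every quantum communication link, and error correction helps only while the noise is weak enough. No code sends anything through a completely depolarizing channel. This changes when the trajectory of the carrier is itself quantum. The carrier may cross the channels in a superposition of orders, as in the quantum switch \cite{switch}, or in a superposition of paths \cite{gisin,abbott,ck}. In either way, two completely depolarizing channels transmit some classical information \cite{ebler,abbott}.

Complete and deterministic removal of noise by these means has been shown for special channels. The switch corrects an equal mixture of $\sigma_x$ and $\sigma_y$ errors \cite{perfect}, and a superposition of many paths corrects dephasing \cite{ck}. Both channels have two Kraus operators. For stronger noise, larger switches have been studied \cite{procopio,sazim,das}. Chiribella, Wilson and Chau \cite{cwc} showed that $N$ completely depolarizing channels in cyclic orders transmit a $d$-dimensional state with error $O(1/N)$, but only on a heralded event whose probability tends to $1/d^2$. Kechrimparis, Moran and Kwon \cite{kmk} obtained exact heralded transmission from nested switches, with limiting probability about $0.067$ for qubit Pauli channels of full Kraus rank. Capacity gains from two orders have been analyzed for Pauli channels \cite{wu} and random channels \cite{prem}. Depolarizing noise has also been cancelled using a shared environment and postselection \cite{nmr}.

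Patra, Batin and Panigrahi \cite{patra} asked whether it helps to combine the two kinds of superposition. They compared the four two-level nestings and found that, for depolarizing noise, none improves on a superposition of two paths. Hybrid control has since been considered for entanglement distillation \cite{hybrid}.

In this study we treat combinations of any size. We show that a switch of coherent superpositions removes the noise of every primitive channel deterministically, and we identify the only obstruction, which is a symmetry shared by the channel and its vacuum amplitudes. The amplitudes selected in Ref.~\cite{patra} have this symmetry.

The next three sections fix the framework, the supermaps and the capacities. The results section states the theorems, and the discussion compares them with earlier work. The proofs are in the appendices.

\section{Preliminaries}

\subsection{Framework}

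Let $\E(\rho)=\sum_iK_i\rho K_i^\dagger$ be a channel on $\mathbb{C}^d$. It is \emph{primitive} if $\E^k(\rho)\to\omega\Tr\rho$ as $k\to\infty$, for a state $\omega$ of full rank. The eigenvalue $1$ of $\E$ is then simple and all other eigenvalues have modulus below $1$, so the convergence is exponential. A long chain of such channels in a definite order erases its input.

A channel with positive definite Choi matrix contains the completely depolarizing channel with positive weight, and is therefore primitive. Thus almost every channel is primitive. So is the qubit depolarizing channel,
\begin{equation}
K_0=\sqrt{1-p}\,\I,\qquad K_i=\sqrt{p/3}\,\sigma_i\quad(i=x,y,z),
\label{eq:dep}
\end{equation}
for every $p>0$. It is completely depolarizing at $p=3/4$.

\subsection{Coherent Superposition of Channels}

A \emph{device} is an independent copy of $\E$ with a vacuum extension $K_i\oplus\gamma_i\dyad{\mathrm{Vac}}$, where $\sum_i|\gamma_i|^2=1$ \cite{ck}. The vacuum amplitudes $\gamma_i$ enter only through $F=\sum_i\bar\gamma_iK_i$. We suppose that finitely many extensions $F_1,\dots,F_r$ are available.

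Superpose two devices with extensions $F_a$ and $F_b$, using a path qubit prepared in $\ket{+}$. Measure that qubit in the basis $(\ket0+s\phi\ket1)/\sqrt2$, where $\phi\in\{1,i\}$ is fixed and $s=\pm1$ is the outcome. The target undergoes
\begin{equation}
\E_s(\rho)=\tfrac12\E(\rho)+\tfrac s4\left(\phi F_a\rho F_b^\dagger+\bar\phi F_b\rho F_a^\dagger\right).
\label{eq:slot}
\end{equation}
We call this pair a \emph{slot} of type $(a,b,\phi)$, and call $s$ its \emph{flag}.

\section{Supermaps}

\subsection{General Combinations}

Take $n$ devices. A \emph{route} $x=(x_1,\dots,x_{|x|})$ is a nonempty ordered list of distinct devices. A \emph{network} is given by a fixed control state $\sum_x\psi_x\ket{x}$. It is the channel $\Lambda$ from the target to the target and control with Kraus operators
\begin{equation}
M_{i_1\dots i_n}=\sum_x\psi_x\Big(\prod_{j\notin x}\gamma^{(j)}_{i_j}\Big)
K_{i_{x_{|x|}}}\cdots K_{i_{x_1}}\otimes\ket{x}.
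\label{eq:network}
\end{equation}
As in Refs.~\cite{ebler,ck,cwc}, the receiver gets the control and the sender has no access to it. Nothing acts between the devices.

Equation~\eqref{eq:network} covers all nestings of switches and coherent superpositions, with shared or separate controls, when the vacuum amplitude of a composite is the product of those of its parts. A network is \emph{balanced} if its routes have equal length, as in all six configurations of Ref.~\cite{patra}. It is \emph{order-only} if every route visits every device, and \emph{path-only} if every route has length one.

\subsection{Quantum Switch of $N$ Coherent Superpositions}

Let $\mathrm{S}_N$ be the switch of $N$ devices in the uniform superposition of all $N!$ orders. Let $\SoC_N$ be the same switch applied to $N$ slots, each with its own path qubit. It uses $2N$ devices, and the receiver measures the path qubits at the end. Unless stated otherwise, the $2r^2$ slot types occur equally often, up to rounding.

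\section{Capacity}

We write $\chi$ and $Q^{(1)}$ for the maximal Holevo information and maximal coherent information, the single-use quantities of Ref.~\cite{patra}. Their regularizations $C\ge\chi$ and $Q\ge Q^{(1)}$ are the unassisted classical and quantum capacities. Logarithms are in base $2$, and $h$ is the binary entropy.

Let $\Phi$ be the maximally entangled state of the input and a reference $R$. The \emph{error} of a network is
\begin{equation}
\varepsilon(\Lambda)=1-\max_{\mathcal D}\bra{\Phi}(\mathrm{id}\otimes\mathcal D\circ\Lambda)(\Phi)\ket{\Phi},
\end{equation}
where the decoder $\mathcal D$ is a trace-preserving channel. The decoded state has entropy at most $h(\varepsilon)+\varepsilon\log(d^2-1)$. By the Araki--Lieb inequality and data processing,
\begin{equation}
\log d-2h(\varepsilon)-2\varepsilon\log(d^2-1)\le Q^{(1)}\le\chi\le\log d .
\label{eq:cap}
\end{equation}
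So $\varepsilon\to0$ forces all four capacities to $\log d$.

For converse bounds, let $E$ be the environment of $\Lambda$. The purified decoded state has squared overlap $1-\varepsilon$ with a product of $\Phi$ and some other vector. Hence, for some state $\sigma_E$,
\begin{equation}
\big\|\sqrt{\rho_{RE}}\sqrt{\I/d\otimes\sigma_E}\big\|_1^2\ge1-\varepsilon .
\label{eq:decouple}
\end{equation}

\section{Results}

\subsection{Criterion for Noiseless Communication}

Define two groups of unitaries on $\mathbb C^d$:
\begin{align}
G_0&=\{U:\ \E(U\rho U^\dagger)=U\E(\rho)U^\dagger\text{ for all }\rho\},\\
G&=\{U\in G_0:\ UF_aU^\dagger=\zeta F_a\text{ for all $a$, with a common phase }\zeta\}.
\end{align}
A unitary is \emph{nontrivial} if it is not a multiple of $\I$.

\begin{theorem}\label{thm:main}
Let $\E$ be primitive, with fixed state $\omega$.
\begin{enumerate}
\item[(a)] If $\Tr(\omega U)=0$ for every nontrivial $U\in G$, then $\varepsilon(\SoC_N)=O(1/N)$.
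\item[(b)] If $\Tr(\omega U)\ne0$ for some nontrivial $U\in G$, then there is $\varepsilon_0>0$ such that every balanced network, of any size, has error at least $\varepsilon_0$. If this $U$ has $\zeta=1$, the bound holds for all networks. This is automatic when some $F_a$ has nonzero trace.
\item[(c)] Statements (a) and (b) hold for order-only networks, with $G_0$ and $\mathrm S_N$ in place of $G$ and $\SoC_N$.
\end{enumerate}
\end{theorem}

The vacuum amplitudes can always be chosen so that (a) applies.

\begin{corollary}\label{cor:all}
Let $\E$ be any primitive channel, with the vacuum amplitudes $(1,0,0,\dots)$, $(0,1,0,\dots)$, and so on. Then $\varepsilon(\SoC_N)=O(1/N)$, and the classical and quantum capacities of $\SoC_N$ are $\log d-O(N^{-1}\log N)$.
\end{corollary}

Usually there is no symmetry to break.

\begin{corollary}\label{cor:generic}
In every dimension, $\varepsilon(\mathrm S_N)=O(1/N)$ for all channels outside a set of Lebesgue measure zero. For a primitive qubit Pauli channel, $\varepsilon(\mathrm S_N)\to0$ if and only if the error probabilities $p_x,p_y,p_z$ are distinct.
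\end{corollary}

\subsection{Optimal Error for Depolarizing Channels}

For Pauli noise the mechanism is simple. The errors of the slots multiply to a net Pauli error, and the order affects only its sign. Let $V_j$ act on the order register by exchanging the blocks before and after slot $j$:
\begin{equation}
V_j\ket{A\,j\,B}=\ket{B\,j\,A}.
\label{eq:V}
\end{equation}
If the error of slot $j$ equals the net error, this exchange preserves the sign. Otherwise it multiplies the sign by a nearly unbiased $\pm1$. An average of the $V_j$ therefore counts the slots whose error equals the net error. The flags carry partial information on the error of each slot, so weighting the average by them identifies the net error.

\begin{theorem}\label{thm:rate}
(a) Let $\E$ be the completely depolarizing qubit channel, let $F_a=\sigma_a/2$, and let $4$ divide $N$. Build $\SoC_N$ from slots of types $(a_j,a_j,1)$, with $a_j=x,y,z$ for $N/4$, $N/2$, $N/4$ slots respectively. Put $\theta_j=-1$ if $a_j=z$ and $\theta_j=1$ otherwise. The receiver measures
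\begin{equation}
T=\frac1N\sum_{j=1}^N\theta_js_jV_j,
\end{equation}
rounds $16T$ to the nearest of $-1,0,1,2$, and applies $\sigma_z,\I,\sigma_x,\sigma_y$ respectively. The error is at most $1536/N$.

(b) Every network of $n$ depolarizing devices \eqref{eq:dep} with real vacuum amplitudes satisfies
\begin{equation}
\varepsilon\ge\frac{(1-|\lambda|)^2}{16\,n},\qquad\lambda=1-\frac{4p}3 .
\end{equation}
\end{theorem}

By (b) and Corollary~\ref{cor:all}, the least error attainable with $n$ such devices is $\Theta(1/n)$ for every $p>0$.

\subsection{Capacities for the Completely Depolarizing Channel}

\begin{theorem}\label{thm:table}
Let $\E$ be the completely depolarizing qubit channel, with real vacuum amplitudes $(\gamma_0,\gamma_x,\gamma_y,\gamma_z)$. Let $k$ be the dimension of the span of the available vectors $(\gamma_x,\gamma_y,\gamma_z)$. The suprema over all networks are
\begin{center}
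\begin{tabular}{c|ccc}
 & $\chi$ & $\quad Q^{(1)}\quad$ & $Q$\\ \hline
$k=0$ & $1-\frac34h(\frac13)\approx0.311$ & $0$ & at most $1/4$\\
$k=1$ & $1$ & $1/2$ & $1/2$\\
$k\ge2$ & $1$ & $1$ & $1$
\end{tabular}
\end{center}
For arbitrary vacuum amplitudes, order-only networks obey the bounds of the first row, and path-only networks have $Q\le1/2$.
\end{theorem}

\section{Discussion}

For completely depolarizing channels, the cyclic switch gives high-fidelity transmission with limiting probability $1/d^2$, and a positive quantum capacity when two-way classical communication is allowed \cite{cwc}. Corollary~\ref{cor:all} has the same error scaling, succeeds with probability one, and brings the unassisted capacity to $\log d$. By Theorem~\ref{thm:main}(c), no choice of orders could do this without the path superpositions. For primitive qubit Pauli channels with distinct error probabilities, Corollary~\ref{cor:generic} gives an asymptotically exact, deterministic counterpart of the probabilistic distillation of Ref.~\cite{kmk}, again using orders only.

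The comparison in Ref.~\cite{patra} used the amplitudes $(1,0,0,0)$, which preserve every symmetry of the depolarizing channel. For that choice, the preference for path superposition extends to networks of all sizes. Appendix~\ref{app:table} shows that for $p\le3/4$ the supremum of $\chi$ is $1-p\,h(1/3)$, and that a plain superposition of many paths approaches it. At $p=3/4$, however, this is the worst real choice for large networks. Each of the other three choices examined there has $k=1$ and reaches $Q=1/2$. Two nonparallel choices reach $Q=1$.

The results assume a noiseless control, which for $\SoC_N$ has dimension $2^NN!$. They concern what routing alone can do with that resource, and they do not isolate causal indefiniteness as the source of the gain; see Ref.~\cite{zhao} on that question. If noiseless control--target gates are allowed, a definite order already suffices for perfect transmission \cite{guerin}. The constant in Theorem~\ref{thm:main}(a) depends on the channel and the amplitudes, and we make no claim that the general decoder is efficient. We also leave open whether the regularized capacity $Q$ vanishes for $k=0$.

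The proofs use several known ideas. Wiring diagrams for switches of depolarizing channels appear in Ref.~\cite{wilson}. That averaged swaps act like a density matrix underlies density matrix exponentiation \cite{lmr}. Decoding by decoupling follows Ref.~\cite{sw}. The converse bounds adapt the argument from covariant error correction that the environment can read a conserved charge \cite{faist}.

\section{Conclusion}

A switch of two-path superpositions turns any primitive channel into an asymptotically noiseless one, provided the vacuum amplitudes break enough of its symmetry. Theorem~\ref{thm:main} says exactly how much is enough. Generic noise needs only the switch. For completely depolarizing qubit noise, neither orders nor parallel paths suffice alone, while their combination reaches the noiseless limit.

\appendix

\section{Proof of Theorem~\ref{thm:main}(a)}\label{app:main}

Let $B$ be the output target, and let $\mathfrak A$ be the algebra of operators on $BR$ that commute with $U\otimes\bar U$ for all $U\in G$. We show that the receiver can reproduce every observable in $\mathfrak A$ on the control, and then deduce that $R$ decouples from the environment. Constants in $O(\cdot)$ do not depend on $N$. The same proof covers $\mathrm S_N$ and $G_0$, by treating a single device as a slot whose flag is always $1$.

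\subsection{The output as a wiring}

The receiver first adds $N$ \emph{dummy} slots, each an identity channel with flag $1$. This is an isometry on the control: an order of the $N$ real slots goes to the uniform superposition of its extensions to $2N$ slots. Add a node $0$. An order is then a permutation $c$ of $\{0,\dots,2N\}$ with a single cycle, where $c(0)$ is the first slot and $c(j)$ follows $j$.

Give each node two legs, $\mathrm{in}_j$ and $\mathrm{out}_j$, each a copy of $\mathbb C^d$, with $\mathrm{in}_0=B$ and $\mathrm{out}_0=R$. Put $A=\omega^{-1/2}/d$ and
\begin{equation}
W_c=\bigotimes_j\Big(\sum_u\ket{u}_{\mathrm{out}_j}\otimes A\ket{u}_{\mathrm{in}_{c(j)}}\Big).
\end{equation}
Let $K_{s,i}$ be the Kraus operators of slot $j$ for flag $s$. Define a linear map $L_j$ from its legs to its flag and environment by
\begin{equation}
L_j\ket{u}_{\mathrm{in}}\ket{v}_{\mathrm{out}}=\sum_{s,i}\bra{v}K_{s,i}A^{-1}\ket{u}\;\ket{s}\ket{s,i}_E .
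\end{equation}
Applying $L_j$ joins the two wires at $j$ and inserts a Kraus operator between them. With $L=\bigotimes_{j\ge1}L_j$, set
\begin{equation}
\Gamma=\frac1{\sqrt{(2N)!}}\sum_c\ket{c}\otimes LW_c .
\end{equation}
The purified output of the network on input $\Phi$ is $(d\omega)_B^{1/2}\,\Gamma$. In particular $\|\Gamma\|=O(1)$.

Consider a stretch of the cycle containing $k$ real slots and any number of dummies. Apply their maps $L_j$ and trace out their flags and environments. The two end legs are left with
\begin{equation}
\tau_k=\sum_{u,u'}\dyad{u}{u'}\otimes A\,\E^k(\dyad{u}{u'})A=\I/d^2+O(\eta^k)
\label{eq:tau}
\end{equation}
for some $\eta\in(0,1)$, by primitivity.

For each slot type, including the dummy, form the Hermitian matrices $J=L_j^\dagger wL_j$, where the weight $w$ is either $1$ or the flag $s$. Call this finite list $\mathcal J$. From the definition of $L_j$,
\begin{equation}
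\Tr[J(X\otimes Y)]=\Tr[Y^T\M(A^{-1}XA^{-1})],
\label{eq:J}
\end{equation}
where $\M$ is $\mathrm{id}$ for a dummy, and is $\E$ or $\E_+-\E_-$ for a real slot. Write $\tr$ for the trace or partial trace divided by the dimension traced over. Equation~\eqref{eq:J} gives $\tr L_j^\dagger L_j=1$.

\subsection{A spanning set for $\mathfrak A$}

For permutations $\alpha,\beta$ of $\{0,\dots,m\}$, let $P_{\alpha,\beta}$ move $\mathrm{in}_i$ to $\mathrm{in}_{\alpha(i)}$ and $\mathrm{out}_i$ to $\mathrm{out}_{\beta(i)}$.

\begin{lemma}\label{lem:span}
Every $X\in\mathfrak A$ is a linear combination of operators
\begin{equation}
H=\tr_{1\dots m}\left[(\I\otimes J_1\otimes\dots\otimes J_m)P_{\alpha,\beta}\right],
\label{eq:H}
\end{equation}
with $m\ge0$, $J_i\in\mathcal J$, and $\alpha\beta^{-1}$ even.
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the group of all $g=U\otimes\bar V$ with $U,V$ unitary, and let $\mathcal K_0$ be the subgroup commuting with every $J\in\mathcal J$. By Eq.~\eqref{eq:J}, $g\in\mathcal K_0$ means
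\[
V^\dagger\M(A^{-1}U\rho U^\dagger A^{-1})V=\M(A^{-1}\rho A^{-1})
\]
for all $\rho$ and all the maps $\M$. For $\M=\mathrm{id}$, this says that $(V^\dagger U)(U^\dagger A^{-1}U)$ equals $A^{-1}$ up to a phase. By uniqueness of the polar decomposition, $V$ equals $U$ up to a phase and $U$ commutes with $A$. The remaining conditions say that $\E$ and, using both values of $\phi$, all maps $\rho\mapsto F_a\rho F_b^\dagger$ are covariant under $U$. The latter maps determine the tuple $(F_a)_a$ up to one phase, so $U\in G$. Thus $X$ commutes with $\mathcal K_0$.

For a polynomial $f$ in the matrix entries of the list, consider the Haar integral
\[
X_f=\int_{\mathcal K}f(g^\dagger\mathcal Jg)\,gXg^\dagger\,dg .
\]
A monomial has the form $f(\mathcal J)=\Tr[Y(J_1\otimes\dots\otimes J_m)]$, and then
\[
X_f=\Tr_{1\dots m}\Big[(\I\otimes J_1\otimes\dots\otimes J_m)\int_{\mathcal K}g^{\otimes(m+1)}(X\otimes Y)g^{\dagger\otimes(m+1)}dg\Big].
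\]
By Schur--Weyl duality, applied separately to the in-legs and out-legs, the integral is a combination of the $P_{\alpha,\beta}$. So every $X_f$ lies in the span of the operators \eqref{eq:H}, for now without the parity condition.

Take $f_q(\mathcal J')=\big(b-\sum_{J\in\mathcal J}\Tr[(J'-J)^2]\big)^q$, with $b$ so large that the base is positive on the orbit of $\mathcal J$. As a function of $g$, the base is continuous and is maximal exactly on $\mathcal K_0$. After normalization, the weight therefore concentrates near $\mathcal K_0$ as $q\to\infty$, and $X_{f_q}\to X$. The span is finite dimensional, hence closed, so it contains $X$.

If $\alpha\beta^{-1}$ is odd, append two dummy factors $J$ whose in-legs are swapped and whose out-legs are fixed. This changes the parity and multiplies $H$ by $d^{-4}\Tr[(\Tr_{\mathrm{out}}J)^2]>0$.
\end{proof}

\subsection{Reproducing $\mathfrak A$ on the control}

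\begin{lemma}\label{lem:track}
For each Hermitian $X\in\mathfrak A$ there is a Hermitian operator $T$ on the order register and the flags with $\|(T-X)\Gamma\|^2=O(1/N)$.
\end{lemma}

\begin{proof}
We first treat one operator $H$ of the form \eqref{eq:H}. The case $m=0$ is trivial. Let $t=(j_1,\dots,j_m)$ range over tuples of distinct slots such that $j_i$ has the type that defines $J_i$. Let $w_t$ be the product of the corresponding weights, and let $J_t=J_1\otimes\dots\otimes J_m$ act on these slots. Transfer $\alpha,\beta,P_{\alpha,\beta}$ to the nodes $0,j_1,\dots,j_m$, and call the results $\alpha_t,\beta_t,P_t$. Then
\[
P_tW_c=W_{c'},\qquad c'=\alpha_tc\beta_t^{-1}.
\]

Let $1_t(c)$ indicate that $c'$ is a single cycle. Let $z$ be the cycle that $c$ induces on $0,j_1,\dots,j_m$ by skipping the other nodes. Passing from $c$ to $c'$ only reconnects the stretches between these nodes. So $1_t(c)=1$ exactly when $\alpha z\beta^{-1}$ is an $(m+1)$-cycle. This depends only on the relative order of $j_1,\dots,j_m$, and its probability $\kappa$ for uniform $c$ is independent of $N$ and $t$.

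Moreover $\kappa>0$. Every even permutation of $m+1$ letters is a product of two $(m+1)$-cycles \cite{bertram}. Write $\alpha\beta^{-1}=z_1z_2$ in this way. The choice $z=\beta^{-1}z_2^{-1}\beta$ gives $\alpha z\beta^{-1}=z_1$.

Define the partial isometry $R_t=\sum_c1_t(c)\dyad{c}{c'}$, and let $T_H$ be the average over $t$ of $\kappa^{-1}w_tR_t$. Then $(T_H-H)\Gamma$ is the average of the vectors
\[
\Delta_t=(\kappa^{-1}w_tR_t-H)\Gamma
=\frac1{\sqrt{(2N)!}}\sum_c\ket c\otimes\left(\kappa^{-1}1_t(c)\,w_tLP_t-LH\right)W_c ,
\]
which have norm $O(1)$. Only a fraction $O(1/N)$ of the pairs $t,t'$ share a slot. It therefore suffices to show that $\braket{\Delta_t}{\Delta_{t'}}=O(1/N)$ for disjoint $t,t'$.

This inner product is an average over uniform $c$. Mark node $0$ and the $2m$ slots of $t$ and $t'$. An unmarked slot enters only through $L_j^\dagger L_j$. So each of the $2m+1$ stretches between consecutive marked nodes contributes an operator $\tau_k$. The numbers $k$ form a uniformly random list of $2m+1$ nonnegative integers with sum $N'$, where $N'\ge N-2m$ counts the unmarked real slots. A given entry equals $k$ with probability
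\[
\binom{N'-k+2m-1}{2m-1}\Big/\binom{N'+2m}{2m}\le\frac{2m}N .
\]
Hence $\eta^k$ has mean $O(1/N)$. By Eq.~\eqref{eq:tau}, we may replace every $\tau_k$ by $\I/d^2$ at a total cost $O(1/N)$.

The expectation in $W_c$ now becomes the normalized trace over the marked legs. The relative orders of disjoint tuples are independent, so $1_t$, $1_{t'}$ and $1_t1_{t'}$ have means $\kappa$, $\kappa$ and $\kappa^2$. Using $\tr L_j^\dagger L_j=1$, we obtain
\[
\braket{\Delta_t}{\Delta_{t'}}
=\tr[P_t^\dagger J_tJ_{t'}P_{t'}]-\tr[P_t^\dagger J_tH]-\tr[H^\dagger J_{t'}P_{t'}]+\tr[H^\dagger H]+O(1/N).
\]
Since $\tr_{t'}[J_{t'}P_{t'}]=H$ and $\tr_t[P_t^\dagger J_t]=H^\dagger$, all four traces equal $\tr[H^\dagger H]$, and they cancel. Thus $\|(T_H-H)\Gamma\|^2=O(1/N)$.

Replacing $(\alpha,\beta)$ by $(\alpha^{-1},\beta^{-1})$ replaces $R_t$ by $R_t^\dagger$ and preserves $\kappa$. It also replaces $H$ by $H^\dagger$, because $J_t$ acts only on the traced legs. So $\|(T_H^\dagger-H^\dagger)\Gamma\|^2=O(1/N)$ too. Expand $X$ by Lemma~\ref{lem:span}, form the same combination of the $T_H$, and let $T$ be its Hermitian part.
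\end{proof}

\subsection{The decoder}

Choose a finite group $\mathcal U$ of unitaries spanning $\mathfrak A$. One such group is the direct product, over the matrix blocks of $\mathfrak A$, of the groups generated by the shift, the clock and $-1$. Write each $u\in\mathcal U$ as $e^{iX}$ with $X\in\mathfrak A$ Hermitian. Put $v_u=e^{iT}$, with $T$ from Lemma~\ref{lem:track}. The operators $T$ and $X$ act on different systems, so $\|(v_u-u)\Gamma\|\le\|(T-X)\Gamma\|$. Giving the receiver one more register, define
\[
\Gamma_1=\frac{(d\omega)_B^{1/2}}{\sqrt{|\mathcal U|}}\sum_u\ket u\otimes v_u\Gamma,\qquad
\Gamma_2=\frac{(d\omega)_B^{1/2}}{\sqrt{|\mathcal U|}}\sum_u\ket u\otimes u\Gamma .
\]
Then $\|\Gamma_1-\Gamma_2\|^2=O(1/N)$, and the receiver obtains $\Gamma_1$ from the network output by an isometry.

Without the factor $(d\omega)^{1/2}_B$, the marginal of $\Gamma_2$ on $BRE$ is a group average over $\mathcal U$, and so commutes with $\mathfrak A$. By the double commutant theorem it equals $\sum_lU_l\otimes\bar U_l\otimes Y_l$ with $U_l\in G$. The marginal of $\Gamma_2$ on $RE$ is therefore
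\[
\sum_ld\Tr(\omega U_l)\,\bar U_l\otimes Y_l=\I\otimes Y
\]
for some $Y\ge0$, because the hypothesis removes every nontrivial $U_l$. By uniqueness of purifications, an isometry of the receiver takes $\Gamma_2$ to a product of $\Phi$ with another vector. It takes $\Gamma_1$ to a unit vector whose component orthogonal to $\Phi$ has squared norm at most $\|\Gamma_1-\Gamma_2\|^2$. Hence $\varepsilon=O(1/N)$.\qed

\section{Proofs of Theorem~\ref{thm:main}(b), (c) and the corollaries}\label{app:converse}

\subsection{The converse}

Let $U\in G$, and consider the block $\dyad{x}{y}$ of $\Lambda(\rho)$ given by Eq.~\eqref{eq:network}. A device on both routes contributes a sum with $K_i$ to the left of $\rho$ and $K_i^\dagger$ to the right. This sum is unchanged by $K_i\to U^\dagger K_iU$, which gives Kraus operators of the same channel. A device on $x$ only contributes its $F_a$, a device on $y$ only contributes $F_a^\dagger$, and any other device contributes $1$. Conjugation by $U$ thus multiplies the block by $\zeta^{|y|-|x|}$. If the network is balanced or $\zeta=1$, we get
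\begin{equation}
\Lambda(U\rho U^\dagger)=(U\otimes\I)\Lambda(\rho)(U^\dagger\otimes\I).
\label{eq:cov}
\end{equation}
In an order-only network no $F_a$ appears, so Eq.~\eqref{eq:cov} holds for all $U\in G_0$.

Let $V$ be a Stinespring isometry of $\Lambda$. By Eq.~\eqref{eq:cov}, $U_B^\dagger VU$ is another one, so it equals $u_EV$ for a unitary $u_E$. Hence
\[
V^\dagger u_EV=\M^\dagger(U^\dagger)\,U,\qquad\text{where now}\quad\M=\sum_x|\psi_x|^2\E^{|x|}.
\]
Also $\Tr_E(u_E\rho_{RE})=(V^\dagger u_EV)^T/d$. By Eq.~\eqref{eq:decouple}, this is within $2\sqrt\varepsilon$ of a multiple of $\I$ in trace norm.

Suppose that $\varepsilon\to0$ along a sequence of networks. A limit point $\M$ of their target channels satisfies $\M^\dagger(U^\dagger)=bU^\dagger$ for a scalar $b$. Since $\M(\omega)=\omega$ and $\Tr(\omega U^\dagger)\ne0$, we have $b=1$. On the invariant subspace $\{Y:\Tr(\omega Y)=0\}$, the map $\E^\dagger$ has spectral radius $\eta_0<1$. Convex combinations of its positive powers, and their limits, have spectral radius at most $\eta_0$ there. The operator $U^\dagger-\Tr(\omega U^\dagger)\I$ lies in this subspace and is fixed by $\M^\dagger$, so it vanishes. Then $U$ is trivial, a contradiction. This proves (b), and with Appendix~\ref{app:main} it proves (c).\qed

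\subsection{Corollary~\ref{cor:all}}

Here $F_a=K_a$. For $U\in G$ we have $\E^\dagger(U)=\sum_aK_a^\dagger UK_a=\zeta U$. By primitivity, $U$ is trivial. Theorem~\ref{thm:main}(a) and Eq.~\eqref{eq:cap} give the claim.\qed

\subsection{Corollary~\ref{cor:generic}}

Every $U\in G_0$ commutes with $\E(\I)$ and $\E^2(\I)$. The existence of a nonscalar matrix commuting with both is a rank condition, given by polynomial equations in $\E$. These equations do not hold identically. Indeed, take traceless Hermitian $X,Y$ whose common commutant is trivial, and for small $\delta>0$ let
\[
\E(\rho)=(\I/d+\delta X)\Tr\rho+\delta\,Y\Tr(X\rho).
\]
Then $\E(\I)=\I+d\delta X$ and $\E^2(\I)=\E(\I)+d\delta^2\Tr(X^2)Y$. So for almost every channel $G_0$ has no nontrivial element, and Theorem~\ref{thm:main}(c) applies.

A primitive qubit Pauli channel has $\omega=\I/2$ and a diagonal Bloch matrix with entries $2(p_0+p_i)-1$. If the entries are distinct, the nontrivial elements of $G_0$ are multiples of $\sigma_x,\sigma_y,\sigma_z$, which are traceless. Otherwise $G_0$ contains all rotations about some axis.\qed

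\section{Proof of Theorem~\ref{thm:rate}}

\subsection{The explicit decoder}

Label the Pauli matrices by $\mathbb Z_2^2$, and define the sign $\nu$ by $\sigma_e\sigma_{e'}=\nu(e,e')\sigma_{e'}\sigma_e$. By Eq.~\eqref{eq:slot}, slot $j$ independently has error $e_j$ and flag $s_j$ with probability $(1+s_j\delta_{e_j,a_j})/8$. So the errors are uniform, and given them $s_j$ has mean $\delta_{e_j,a_j}$.

For fixed errors, the target undergoes $\sigma_f$ with $f=\sum_je_j$. The order register is left in a pure state $\Psi$ with $|\Psi(\pi)|^2=1/N!$ for each order $\pi$. Let $b_j$ be the sum of the errors before slot $j$ in $\pi$. Commuting the three factors in Eq.~\eqref{eq:V} gives
\[
(T\Psi)(\pi)=\frac1N\sum_j\xi_j\,\Psi(\pi),\qquad
\xi_j=\theta_js_j\,\nu(f,e_j)\,\nu(f+e_j,b_j).
\]
Put $\mu(f)=\frac1{4N}\sum_j\theta_j\delta_{f,a_j}$. Then $16\mu(f)=-1,0,1,2$ for $f=z,0,x,y$ respectively.

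Fix $\pi$, number the slots in that order, and condition on $f$. The sums $b_2,\dots,b_N$ are independent and uniform, and $e_j=b_j+b_{j+1}$ with $b_1=0$ and $b_{N+1}=f$. So the signs $\xi_j$ and $\xi_l$ are independent when $|j-l|\ge2$. Any two errors are still independent and uniform. Averaging over the flags first therefore gives $|\mathbb E\xi_j|\le1/4$ and $|\mathbb E\xi_j\xi_{j+1}|\le1/16$. Adjacent covariances are at most $1/8$, and
\[
\operatorname{Var}\sum_j\xi_j\le N+\frac{N-1}4 .
\]
For $1<j<N$, averaging over $b_j$ at fixed $e_j$ removes all terms with $e_j\ne f$, so $\mathbb E\xi_j=\theta_j\delta_{f,a_j}/4$. Each of the two end terms differs from this expression by at most $1/2$. Averaging over $\pi$ and $f$,
\[
\mathbb E\,\|(T-\mu(f))\Psi\|^2\le\frac{N+(N-1)/4+1}{N^2}\le\frac3{2N}.
\]
A wrong correction requires an outcome at distance at least $1/32$ from $\mu(f)$. By Chebyshev's inequality this has probability at most $32^2\cdot3/(2N)=1536/N$.\qed

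\subsection{The lower bound}

Let $V=\sum_iK_i\otimes\ket i$ dilate one device, and put $\Sigma=i\dyad{y}{x}-i\dyad{x}{y}$ on its environment. The Pauli commutation relations give $\Sigma V=(V\sigma_z-\sigma_zV)/2$. For the isometry $V_x$ along a route $x$, this telescopes to
\[
\sum_{j\in x}\Sigma_jV_x=\tfrac12(V_x\sigma_z-\sigma_zV_x).
\]
So for the inputs $\ket0$ and $\ket1$, the sum over visited devices has mean $\pm(1-\lambda^{|x|})/2$ and second moment at most $1$. The environment of each unvisited device is independently in the state $\sum_i\gamma_i\ket i$. In that state $\Sigma$ has mean zero, since $\gamma$ is real, and variance at most $1$.

The environment of the network is the mixture of these states with weights $|\psi_x|^2$. Let $P_0,P_1$ be the distributions of $\sum_{j=1}^n\Sigma_j$ for the two inputs. Their means differ by at least $1-|\lambda|$, and their second moments are at most $n$. By the Cauchy--Schwarz inequality,
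\[
1-|\lambda|\le\sum_ll\,[P_0(l)-P_1(l)]\le2\sqrt n\,\big\|\sqrt{P_0}-\sqrt{P_1}\big\|_2 .
\]
Now measure $\sigma_z$ on $R$ and $\sum_j\Sigma_j$ on $E$ in Eq.~\eqref{eq:decouple}. Fidelity does not decrease, so a second use of Cauchy--Schwarz gives
\[
1-\varepsilon\le\tfrac14\big\|\sqrt{P_0}+\sqrt{P_1}\big\|_2^2=1-\tfrac14\big\|\sqrt{P_0}-\sqrt{P_1}\big\|_2^2 .
\]
The two inequalities prove (b).\qed

\section{Proof of Theorem~\ref{thm:table}}\label{app:table}

\begin{lemma}\label{lem:rank}
Let $\Lambda=\Lambda'+\Lambda''$ be a channel with qubit input, where both parts are completely positive, $\Lambda''$ has Kraus operators of rank one, and $\Lambda'^\dagger(\I)\le q\I$. Then $Q(\Lambda)\le q$.
\end{lemma}

\begin{proof}
Apply $\Lambda^{\otimes l}$ to part of a pure state. A Kraus operator with $m$ factors from $\Lambda'$ yields a vector of Schmidt rank at most $2^m$, and the mean of $m$ is at most $ql$. Coherent information is convex in the joint state of reference and output, so it is at most $ql$.
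\end{proof}

\subsection{The case $k=0$ and order-only networks}

We allow any $p\le3/4$ here. Equation~\eqref{eq:cov} holds for all $U$. Schur's lemma, applied to the Choi state, gives
\[
\Lambda(\rho)=q\,\rho\otimes\tau+(1-q)\,\mathcal N(\rho)\otimes\tau',\qquad
\mathcal N(\rho)=\tfrac13\sum_{i=x,y,z}\sigma_i\rho\sigma_i ,
\]
for some control states $\tau,\tau'$. Tracing out the control shows that $q=\sum_x|\psi_x|^2(1+3\lambda^{|x|})/4\le1-p$. Let $\Lambda_q$ be this channel with $\tau$ and $\tau'$ orthogonal. The receiver can turn $\Lambda_q$ into $\Lambda$. An orthogonal pair of inputs is optimal for both branches of $\Lambda_q$, so
\[
\chi(\Lambda)\le\chi(\Lambda_q)=1-(1-q)h(\tfrac13)\le1-p\,h(\tfrac13).
\]
A uniform superposition $\ket\psi$ of $n$ identical paths with amplitudes $(\pm1,0,0,0)$ outputs $(1-p)\rho\otimes\dyad\psi+p\,\mathcal N(\rho)\otimes\I/n$. Testing the control for $\ket\psi$ gives a channel that tends to $\Lambda_{1-p}$. Hence the bound is the supremum.

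At $p=3/4$ we have $q=1/4$. The map $\mathcal N$ has rank-one Kraus operators, since it measures a random Pauli observable and prepares the opposite eigenstate. Lemma~\ref{lem:rank} gives $Q\le1/4$. For an input with eigenvalues $1-v$ and $v\le1/2$, the output of $\mathcal N$ has entropy $h(\frac{1+v}3)$. Its environment has eigenvalues $\frac23(1-v),\frac13,\frac23v$. The coherent information of $\Lambda_{1/4}$ is thus
\[
-\tfrac14h(v)+\tfrac34\left[h(\tfrac{1+v}3)-h(\tfrac13)\right]\le\tfrac14[v-h(v)]\le0,
\]
by concavity of $h$ and $h'(1/3)=1$. So $Q^{(1)}=0$.

\subsection{The case $k=1$}

Choose the common axis as $z$. Equation~\eqref{eq:cov} holds for all rotations about it. The Choi state is then block diagonal with respect to the subspaces $\operatorname{span}\{\ket{00},\ket{11}\}$, $\mathbb C\ket{01}$ and $\mathbb C\ket{10}$ of $RB$. The last two blocks are products between $R$ and the receiver, so they have rank-one Kraus operators. Each has weight $1/4$, because the marginal on $RB$ is $\I/4$. Lemma~\ref{lem:rank} gives $Q\le1/2$.

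For achievability, note that every $U\in G$ maps $\sigma_z$ to $\pm\sigma_z$. Let $\Pi_e$ project on the Bell state $(\sigma_e)_B\ket\Phi$. Then $X=\Pi_z-\Pi_0$ lies in $\mathfrak A$. Lemma~\ref{lem:track} does not use the hypothesis of Theorem~\ref{thm:main}(a), and here $\Gamma$ is the physical output since $\omega=\I/2$. Measuring $T$ and rounding to $-1,0,1$ therefore agrees with a measurement of $X$ with probability $1-O(1/N)$.

The resulting channel converges to one that announces which of three maps occurred: the identity, conjugation by $\sigma_z$, or an equal mixture of $\sigma_x$ and $\sigma_y$ errors. Their probabilities are $1/4$, $1/4$ and $1/2$. This channel transmits the $z$ basis perfectly and has coherent information $1/2$ at $\I/2$. Continuity in fixed dimension gives the second row.

\subsection{The case $k\ge2$}

Each $F_a$ is Hermitian and nonzero, so $\zeta=\pm1$ for every $U\in G$. The Bloch rotation of $U$ acts as $\zeta$ on a plane. It is therefore the identity or a rotation by $\pi$, and in the second case $\Tr U=0$. Theorem~\ref{thm:main}(a) gives the last row.

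\subsection{Path-only networks}

Let $F_x$ be the extension on path $x$, and put $\hat F=\sum_x\psi_xF_x\otimes\ket x$. Then
\[
\Lambda(\rho)=\hat F\rho\hat F^\dagger+\sum_x|\psi_x|^2\left[\E(\rho)-F_x\rho F_x^\dagger\right]\otimes\dyad x .
\]
Each bracket has Choi matrix proportional to $\I-\dyad{\varphi}$ for a two-qubit unit vector $\varphi$. Its partial transpose is positive, so it is separable \cite{horodecki}, and the bracket has rank-one Kraus operators. Since $\Tr F_x^\dagger F_x=1/2$, we have $\hat F^\dagger\hat F\le\I/2$. Lemma~\ref{lem:rank} gives $Q\le1/2$.\qed

\end{document}
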